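\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsfonts, amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Skel}{\mathrm{Skel}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{$\hfill{\Box}$\medskip}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\begin{document}

\title{Tightness and equality in the generalized Euler and Heawood inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A planar graph with $n$ vertices and $3n-6$ edges triangulates the sphere. A complete graph which meets Heawood's bound on a surface triangulates that surface tightly. We extend both facts to every even dimension, with $\F_2$-homology manifolds in place of surfaces. Let $N$ be a closed PL $2k$-manifold. (a) If $N$ is $(k-1)$-connected, then any $k$-complex which embeds in $N$ with equality in the generalized Euler inequality is the $k$-skeleton of a homology $2k$-manifold with the mod $2$ intersection form of $N$. (b) For arbitrary $N$, if the $k$-skeleton of a simplex embeds in $N$ with equality in K\"uhnel's generalized Heawood inequality, then it is the $k$-skeleton of a tight homology $2k$-manifold with that form.

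Both results come from a necessary and sufficient condition for a $k$-complex to be the $k$-skeleton of a $(k-1)$-acyclic homology $2k$-manifold. For spheres, the condition is generic rigidity together with the vanishing of the mod $2$ van Kampen obstruction. As an application, the $k$-skeleton of the $(3k+2)$-simplex embeds in some closed PL $2k$-manifold with middle mod $2$ Betti number one if and only if $k=1,2,4$ or $8$.
\end{abstract}

In this paper $k\geq 1$, and $\F$ is the field with two elements. All (co)homology groups and Betti numbers $\beta_i$ are taken over $\F$. For a finite simplicial complex $X$, we write $f_i(X)$ for its number of $i$-faces, $\Skel_k(X)$ for its $k$-skeleton, and $X[W]$ for the subcomplex induced on a set $W$ of vertices. The complex is \emph{$j$-neighbourly} if every set of $j$ vertices is a face, and \emph{$(k-1)$-acyclic} if $\tilde H_i(X)=0$ for $i<k$. It is \emph{tight} if it is connected and all the maps $H_\ast(X[W])\to H_\ast(X)$ are injective. A \emph{homology $d$-manifold} is a complex in which the link of each non-empty face $\alpha$ has the homology of a sphere of dimension $d-\#\alpha$. If $d=2k$ and the complex is connected, its \emph{intersection form} is the form on $H_k$ dual to the cup product.

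K\"uhnel \cite{K95} proved that $(k+1)$-neighbourly $2k$-manifolds are tight. Bagchi \cite{B} gave a proof for homology manifolds and found criteria in other dimensions. These criteria assume that a homology manifold is given. For $k=1$, no such assumption is needed: if a complete graph is embedded in a surface with equality in Heawood's inequality, then Euler's formula shows that the regions are triangles. K\"uhnel \cite{K94} conjectured the higher dimensional inequality
\[
\binom{n-k-2}{k+1}\leq\binom{2k+1}{k+1}\beta_k(N)
\]
for embeddings of the complete $k$-complex on $n$ vertices in a $(k-1)$-connected $2k$-manifold $N$. Weaker bounds were found in \cite{G+,PT}. Adiprasito \cite{A} proved the conjecture for PL embeddings, along with the Gr\"unbaum--Kalai--Sarkaria generalization of Euler's bound for planar graphs. Recently Adiprasito and Hakavuori \cite{AH} obtained face bounds for almost embeddings and mod $2$ embeddings.

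The case of equality is our subject. Goaoc et al.\ \cite{G+} remark that it seems hard to characterize for $k\geq2$. The complement of an embedded $k$-complex is then connected, so there are no regions from which to read off faces. Nevo and Wagner \cite{NW} showed that the $k$-skeleton of a PL $2k$-sphere is maximal among the embeddable complexes with its $(k-1)$-skeleton. We know of no earlier result in the opposite direction, producing a $2k$-dimensional complex from an extremal embedding. Theorems \ref{char}, \ref{euler} and \ref{tight} below do this.

From now on, $X$ is a complex of dimension at most $k$ with vertex set $V=\{1,\ldots,n\}$. The letters $\sigma,\tau$ denote its $k$-faces and $\rho,\rho'$ its $(k-1)$-faces. For two disjoint subsets $\alpha,\alpha'$ of $V$, put $\eps(\alpha,\alpha')=1$ if the elements of $\alpha\cup\alpha'$, in increasing order, belong alternately to $\alpha$ and $\alpha'$, starting with $\alpha$. In all other cases put $\eps(\alpha,\alpha')=0$. Functions of faces are extended linearly to chains. If $\sigma$ is disjoint from $\tau$ and from $\rho$, then
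\begin{equation}\label{alt}
\eps(\sigma,\partial\tau)=\eps(\sigma,\tau)+\eps(\tau,\sigma),\qquad \eps(\partial\sigma,\rho)=\eps(\sigma,\rho).
\end{equation}
Indeed, if deleting one vertex makes a list alternate in the required way, then either the list was alternating and an end vertex was deleted, or exactly two deletions do so.

Let $H$ be an $\F$-vector space of finite dimension $\beta$, with a non-degenerate symmetric bilinear form $h\cdot h'$. We call a linear map $\psi:C_k(X)\to H$ a \emph{virtual embedding} of $X$ in $H$ if there is an $\F$-valued function $b(\sigma,\rho)$ such that
\begin{equation}\label{virt}
\psi(\sigma)\cdot\psi(\tau)=\eps(\sigma,\tau)+\eps(\tau,\sigma)+b(\sigma,\partial\tau)+b(\tau,\partial\sigma)
\end{equation}
for all disjoint $\sigma,\tau$. The sum $\eps(\sigma,\tau)+\eps(\tau,\sigma)$ counts the crossings of $\sigma$ and $\tau$ when the vertices lie on the moment curve in $\mathbb{R}^{2k}$. So (\ref{virt}) says that $\psi(\sigma)\cdot\psi(\tau)$ represents the mod $2$ van Kampen obstruction of $X$. For $H=0$ it says that this obstruction vanishes.

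An \emph{almost embedding} is a continuous map under which disjoint faces have disjoint images. Every topological embedding is one. We use the following result \cite[Theorem 4]{PT}.

\begin{Theorem}[Pat\'ak and Tancer]\label{pt}
Suppose $X$ almost embeds in a closed PL $2k$-manifold $N$, and $X$ or $N$ is $(k-1)$-connected. Then $X$ has a virtual embedding in $H_k(N)$ with its intersection form.
\end{Theorem}

Let $S=\F[x_1,\ldots,x_n]$, and let $R=\F[X]$ be the Stanley--Reisner ring. For $\alpha\subseteq V$ put $x^\alpha=\prod_{v\in\alpha}x_v$. Let $\K$ be the field of rational functions over $\F$ in indeterminates $a_{vi}$, where $v\in V$ and $1\leq i\leq 2k+2$. We use the same letters for $S$ and $R$ after extending scalars to $\K$. Put
\[
\theta_i=\sum_{v}a_{vi}x_v,\qquad A=R/(\theta_1,\ldots,\theta_{2k+1}),\qquad B=A/\theta_{2k+2}A,
\]
and $g(X)=\dim_\K B_{k+1}$. We say that $X$ is \emph{rigid} if, for each $i\leq 2k+2$, multiplication by $\theta_i$ on $R/(\theta_1,\ldots,\theta_{i-1})$ is injective on elements of degree at most $k$. This forces $n\geq 2k+2$. For rigid $X$, the number $g(X)$ depends only on the face numbers of $X$. For graphs, rigidity is the characteristic two version of generic rigidity in $3$-space.

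Let $U=\K^{2k+1}$ and $a_v=(a_{v1},\ldots,a_{v,2k+1})\in U$. The exterior algebra $\Lambda U$ is commutative, and we identify $\Lambda^{2k+1}U$ with $\K$. Put $a_\alpha=\prod_{v\in\alpha}a_v\in\Lambda U$. Let $[\sigma,\tau]$ be the determinant of the $2k+2$ vectors $(a_v,a_{v,2k+2})$ with $v$ running through $\sigma$ and $\tau$. It is zero if $\sigma$ meets $\tau$.

A \emph{stress} is a linear functional $\omega$ on $A_{k+1}$. Put $\omega_\sigma=\omega(x^\sigma)$. Define a functional $\eta$ on $A_k$ by $\eta(p)=\omega(\theta_{2k+2}p)$, and put $\eta_\rho=\eta(x^\rho)$. Then $\sum_v\omega(x^\rho x_v)(a_v,a_{v,2k+2})=(0,\eta_\rho)$. Taking exterior products, we get
\begin{equation}\label{equil}
\sum_{\tau\supset\rho}\omega_\tau a_\tau=0,\qquad \sum_{\tau\supset\rho}\omega_\tau[\sigma,\tau]=\eta_\rho\,a_\sigma a_\rho .
\end{equation}
So, for any function $f(\sigma,\rho)$ and any two stresses $\omega,\omega'$,
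\begin{equation}\label{parts}
\sum_{\sigma,\tau}f(\sigma,\partial\tau)\,\omega_\sigma\omega'_\tau[\sigma,\tau]=\sum_{\sigma,\rho}f(\sigma,\rho)\,\omega_\sigma\eta'_\rho\,a_\sigma a_\rho .
\end{equation}
Also, by (\ref{alt}) and (\ref{equil}), for each $\rho$ we have
\begin{equation}\label{zero}
\sum_\sigma\eps(\sigma,\rho)\,\omega_\sigma a_\sigma a_\rho=\sum_{\rho'}\eps(\rho',\rho)\sum_{\sigma\supset\rho'}\omega_\sigma a_\sigma a_\rho=0 .
\end{equation}

The next two lemmas are a form of the anisotropy theorem of Papadakis and Petrotou \cite{PP}. The quadratic form in the first one, and its interpretation through the van Kampen obstruction, appear in \cite{AH}. We give proofs, since our $X$ is not known to lie in a sphere or a manifold.

\begin{Lemma}\label{anis}
If $\omega$ is a non-zero stress, then $Q(\omega):=\sum_{\sigma,\tau}\eps(\sigma,\tau)\,\omega_\sigma\omega_\tau[\sigma,\tau]$ is non-zero.
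\end{Lemma}

\pf A stress on $X$ is also a stress on the complete $k$-complex on $V$, so we may assume that $X$ is complete. We may also assume $n\geq 2k+2$, as there is no non-zero stress otherwise. Then $A_{k+1}$ is the space of forms of degree $k+1$ in $n-2k-1$ variables, and has dimension $\binom{n-k-1}{k+1}$. By (\ref{alt}), (\ref{parts}) and (\ref{zero}),
\[
Q(\omega+\omega')+Q(\omega)+Q(\omega')=\sum_{\sigma,\tau}\eps(\sigma,\partial\tau)\,\omega_\sigma\omega'_\tau[\sigma,\tau]=0 .
\]
Thus $Q$ is additive.

There are $\binom{n-k-1}{k+1}$ sets $W=\{w_1<\cdots<w_{2k+2}\}\subseteq V$ with $w_{j-1}=w_j-1$ for all even $j$. For such a set, let $\lambda_v=a_{W\setminus\{v\}}\in\K$ for $v\in W$, and $\lambda_v=0$ otherwise. By Cramer's rule, $\theta_1,\ldots,\theta_{2k+1}$ vanish at the point $\lambda$. So evaluation at $\lambda$ is a stress $\omega^W$. Exactly one pair $(\sigma,\tau)$ contributes to $Q(\omega^W)$, and
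\[
Q(\omega^W)=\det(a_{vi})_{v\in W,\ i\leq 2k+2}\ \prod_{v\in W}\lambda_v .
\]
In the lexicographic order with $a_{11}>a_{12}>\cdots>a_{21}>\cdots$, the leading term of each minor is its diagonal term. Hence the leading monomial of $Q(\omega^W)$ is
\[
\prod_{j=1}^{2k+2}a_{w_j,j}^{\,2k+3-j}\ \prod_{j=2}^{2k+2}a_{w_j,j-1}^{\,j-1}.
\]
The variables with odd exponent are those belonging to even $j$, and they determine $W$. It follows, after clearing denominators, that $Q(\sum_W t_W\omega^W)=\sum_W t_W^2\,Q(\omega^W)$ is non-zero unless all the scalars $t_W\in\K$ vanish. In particular the $\omega^W$ are independent. So they form a basis of the space of stresses, and the lemma follows. \epf

Given a virtual embedding $\psi$ and a stress $\omega$, put
\[
\Phi(\omega)=\sum_\sigma\omega_\sigma\,\psi(\sigma)\otimes a_\sigma\in H\otimes\Lambda^{k+1}U,\qquad
G(\omega)=\sum_{\sigma,\rho}b(\sigma,\rho)\,\omega_\sigma a_\sigma a_\rho\,x^\rho\in A_k .
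\]
By (\ref{zero}), $G$ does not change if $b$ is replaced by $b+\eps$.

\begin{Lemma}\label{inj}
If $\Phi(\omega)=0$ and $\eta(G(\omega))=0$, then $\omega=0$.
\end{Lemma}

\pf Multiply (\ref{virt}) by $\omega_\sigma\omega_\tau[\sigma,\tau]$ and add over the unordered pairs $\{\sigma,\tau\}$. By (\ref{parts}), this gives $Q(\omega)=q+\eta(G(\omega))$, where
\[
q=\sum_{\{\sigma,\tau\}}\bigl(\psi(\sigma)\cdot\psi(\tau)\bigr)\,\omega_\sigma\omega_\tau[\sigma,\tau].
\]
Put $s_\tau=\sum_{v\in\tau}a_{v,2k+2}\,a_{\tau\setminus\{v\}}$. Expansion along the last coordinate gives $[\sigma,\tau]=a_\sigma s_\tau+a_\tau s_\sigma$. Also $a_\sigma s_\sigma=0$, since $k\geq1$. Therefore $q$ is the sum of $(\psi(\sigma)\cdot\psi(\tau))\,\omega_\sigma\omega_\tau a_\sigma s_\tau$ over all ordered pairs, including those with $\sigma=\tau$. This is the natural pairing of $\Phi(\omega)$ with $\sum_\tau\omega_\tau\psi(\tau)\otimes s_\tau$. So $q=0$ and $Q(\omega)=0$. Now apply Lemma \ref{anis}. \epf

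The functionals on $B_{k+1}$ are the stresses with $\eta=0$. Hence $\Phi$ is injective on them. If $X$ is rigid, then also $\dim A_{k+1}=\dim A_k+g(X)$. Comparing dimensions, we obtain:

\begin{Corollary}\label{bij}
If $X$ has a virtual embedding in $H$, then $g(X)\leq\binom{2k+1}{k+1}\beta$. If $X$ is rigid and equality holds, then $(\Phi,G)$ is an isomorphism from the space of stresses onto $(H\otimes\Lambda^{k+1}U)\oplus A_k$.
\end{Corollary}

Let us call the pair $(X,\psi)$ \emph{extremal} if $X$ is rigid, $\psi$ is a virtual embedding of $X$ in $H$, and $g(X)=\binom{2k+1}{k+1}\beta$. Our plan is to build three consecutive terms of a complex over an exterior algebra from an extremal pair. Corollary \ref{bij} will show that they are exact. They therefore determine a Tate resolution, and we shall recognize it as that of a homology manifold.

Let $E$ be the exterior algebra over $\F$ on $e_1,\ldots,e_n$. Write $\mathfrak n$ for its maximal ideal, $E_p$ for its $p$th exterior power part, and $e_\alpha=\prod_{v\in\alpha}e_v$. Everything will be $\Z^n$-graded: $x_v$ has the $v$th unit vector as its degree, $e_v$ has the opposite degree, and $H$ has degree zero. The dual spaces $R_j^\ast$ carry the dual grading, and $x_v$ acts on them by the transpose of multiplication. The operator $D=\sum_v x_v\otimes e_v$ on $R\otimes E$ or $R^\ast\otimes E$ has degree zero, and $D^2=0$. Under the surjection $\K\otimes E\to\Lambda U$ given by $e_v\mapsto a_v$, it becomes the Koszul differential of $\theta_1,\ldots,\theta_{2k+1}$.

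\begin{Lemma}\label{kos}
Let $X$ be rigid and $j\leq k$. Then $(R\otimes\Lambda U,D)$ is exact at $R_j\otimes\Lambda^pU$ for $p\leq 2k$, and $(R\otimes E,D)$ is exact at $R_j\otimes E_p$ for $p\leq 2k+1$.
\end{Lemma}

\pf Extend the $\theta_i$ to a basis $\theta_1,\ldots,\theta_n$ of the linear forms over $\K$. Let $C^p(r)_j$ be the Koszul cohomology of $\theta_1,\ldots,\theta_r$ in exterior degree $p$, with coefficients in $R_j$. We have the exact sequence
\[
C^{p-1}(r-1)_j\longrightarrow C^p(r)_j\longrightarrow C^p(r-1)_j\stackrel{\theta_r}{\longrightarrow}C^p(r-1)_{j+1},
\]
and $C^{r-1}(r-1)=R/(\theta_1,\ldots,\theta_{r-1})$. By rigidity and induction on $r$, we get $C^p(r)_j=0$ for $j\leq k$ and $p<\min(r,2k+2)$. Take $r=2k+1$ and $r=n$. \epf

Put $c=b+\eps$ and $c'=b$. By (\ref{alt}) and (\ref{virt}), for disjoint $\sigma,\tau$ we have
\begin{equation}\label{cc}
\psi(\sigma)\cdot\psi(\tau)=c(\sigma,\partial\tau)+c'(\tau,\partial\sigma).
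\end{equation}
Consider the free $E$-modules
\begin{gather*}
T^{k-1}=(R_{k-1}\oplus R_{k+1}^\ast)\otimes E,\qquad T^k=(R_k\oplus H\oplus R_k^\ast)\otimes E,\\
T^{k+1}=(R_{k+1}\oplus R_{k-1}^\ast)\otimes E .
\end{gather*}
Define $E$-linear maps $d:T^{k-1}\to T^k$ and $d:T^k\to T^{k+1}$ of degree zero as follows. On $R_{k-1}$ and $R_k$, put $d=D$. For $\omega\in R_{k+1}^\ast$, $h\in H$ and $\zeta\in R_k^\ast$, put
\begin{align*}
d\omega&=D\omega+\sum_\sigma\omega(x^\sigma)\,\psi(\sigma)e_\sigma+\sum_{\sigma,\rho}c(\sigma,\rho)\,\omega(x^\sigma)\,x^\rho e_\sigma e_\rho,\\
dh&=\sum_\tau\bigl(h\cdot\psi(\tau)\bigr)x^\tau e_\tau,\\
d\zeta&=D\zeta+\sum_{\tau,\rho}c'(\tau,\rho)\,\zeta(x^\rho)\,x^\tau e_\tau e_\rho .
\end{align*}
Since $D^2=0$, equation (\ref{cc}) gives
\[
d^2\omega=\sum_{\sigma,\tau}\bigl(\psi(\sigma)\cdot\psi(\tau)+c(\sigma,\partial\tau)+c'(\tau,\partial\sigma)\bigr)\omega(x^\sigma)\,x^\tau e_\sigma e_\tau=0 .
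\]
So $T$ is a complex. Its dual $T'=\mathrm{Hom}_E(T,E)$ is given by the same formulas with $c$ and $c'$ interchanged. All our arguments apply equally to $T$ and $T'$.

Let $L=\{\lambda\in\K^n:\sum_v\lambda_va_v=0\}$. This is a subspace of codimension $2k+1$. Identifying $\lambda$ with $\sum_v\lambda_ve_v$, we regard $\Lambda L$ as a subalgebra of $\K\otimes E$.

\begin{Lemma}\label{exact}
If $(X,\psi)$ is extremal, then $T$ is exact at $T^k$. Moreover, if $P$ is the kernel of $T^k\to T^{k+1}$, then $\K\otimes P$ is a free $\Lambda L$-module.
\end{Lemma}

\pf The complex $\K\otimes T$ consists of free modules over the local ring $\Lambda L$. Its reduction modulo the maximal ideal is $\bar T=T\otimes_E\Lambda U$. It is enough to show that $\bar T$ is exact in the middle, since $\K\otimes T$ is then split exact there over $\Lambda L$.

Give $R_j\otimes\Lambda^pU$, $H\otimes\Lambda^pU$ and $R_j^\ast\otimes\Lambda^pU$ the weights $p-j$, $p$ and $p+j$, respectively. Then $d$ preserves weights. The part of $\bar T$ of weight $w$ is dual over $\K$ to the part of $\bar T'$ of weight $2k+1-w$. So it suffices to treat weights $w\geq k+1$.

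Let $(r,h,\zeta)$ be a cycle of such a weight in $\bar T^k$. Then $\zeta\in R_k^\ast\otimes\Lambda^{w-k}U$ and $D\zeta=0$. Since $w-k\geq1$, the dual of Lemma \ref{kos} shows that $\zeta$ is in the image of $D$. After subtracting a boundary, we may assume $\zeta=0$.

If $\omega$ is a stress, then $D\omega=0$ in $\bar T$. So $d\omega=(r_\omega,\Phi(\omega),0)$, where $r_\omega\in R_k\otimes\Lambda^{2k+1}U$ represents $G(\omega)$. By Corollary \ref{bij}, $\Phi$ is onto $H\otimes\Lambda^{k+1}U$. Since $d$ is $\Lambda U$-linear, we may assume $h=0$ as well.

Now $r\in R_k\otimes\Lambda^{w+k}U$, so $r=0$ unless $w=k+1$. In that case, Corollary \ref{bij} gives a stress $\omega$ such that $\Phi(\omega)=0$ and $G(\omega)$ is the class of $r$ in $A_k$. Then $r-r_\omega$ lies in $(\theta_1,\ldots,\theta_{2k+1})R_{k-1}$, which is the image of $R_{k-1}\otimes\Lambda^{2k}U$ under $D$. So the cycle is a boundary. \epf

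In a complex $T$ of graded free $E$-modules, a generator of $T^e$ of total degree $j$ is said to lie in \emph{row} $e-j$. Thus our $R_j$, $H$ and $R_j^\ast$ lie in rows $0$, $k$ and $2k$. The complex is \emph{minimal} if $dT\subseteq\mathfrak nT$. We need the Bernstein--Gelfand--Gelfand correspondence in the following form. See \cite[Theorem 4.1]{EFS} for sheaves, and \cite{F,FV} for complexes of sheaves.

\begin{Theorem}\label{bgg}
Let $T$ be a doubly infinite, minimal, exact complex of finitely generated graded free $E$-modules. There is a bounded complex $\mathcal F$ of coherent sheaves on $\mathbb P^{n-1}$ with the following properties.
\begin{enumerate}
\item[\rm(a)] The generators of $T^e$ in row $i$ form the hypercohomology group $H^i(\mathcal F(e-i))$. The part of the differential within row $i$ is $\sum_v x_v\otimes e_v$, acting on the $S$-module $\bigoplus_jH^i(\mathcal F(j))$.
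\item[\rm(b)] Let $P$ be the kernel of any one differential of $T$. Up to shift and twist, $\mathcal F$ is quasi-isomorphic to the complex of vector bundles whose fibre at a point $\lambda$ is $P$, with multiplication by $\sum_v\lambda_ve_v$ as differential.
\end{enumerate}
\end{Theorem}

These identifications are natural, so they respect the $\Z^n$-grading when $T$ has one. The following lemma is the heart of the paper.

\begin{Lemma}\label{main}
If $(X,\psi)$ is extremal, then $X=\Skel_k(M)$ for a $(k-1)$-acyclic homology $2k$-manifold $M$, and $\psi$ induces an isomorphism $H_k(M)\to H$.
\end{Lemma}

\pf The operator $D$ is injective on $R_{k-1}$ by rigidity, and on $R_{k+1}^\ast$ because $R_{k+1}=R_1R_k$. Hence the kernel of $T^{k-1}\to T^k$ lies in $\mathfrak nT^{k-1}$. Continue $T$ to the left by a minimal $\Z^n$-graded free resolution of this kernel. Do the same for $T'$, and dualize to continue $T$ to the right. By Lemma \ref{exact} and the self-injectivity of $E$, we get two doubly infinite minimal exact complexes, still called $T$ and $T'$. They are dual to each other, with row $i$ of $T^e$ dual to row $2k-i$ of $T'^{\,2k-e}$.

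We claim that the following statements hold for $e\leq k-1$.
\begin{enumerate}
\item[(i)] The only generators of $T^e$ in rows $i<2k$ are those of $R_e$, in row $0$, and $d=D$ on them. (Here $R_e=0$ for $e<0$.)
\item[(ii)] The linear map from row $2k$ of $T^{e-1}$ to $(\text{row }2k\text{ of }T^e)\otimes E_1$ is injective.
\end{enumerate}
Statement (i) holds for $e=k-1$. Assume it for some $e$, and let $Z\subseteq\mathfrak nT^e$ be the kernel of $d$. Row $i$ of $T^{e-1}$ corresponds to the minimal generators of $Z$ of total degree $e-1-i$. For $i<2k$, the part of $\mathfrak nT^e$ of this degree lies in $R_e\otimes E_{i+1}$. By Lemma \ref{kos}, for all $i\leq2k$ we have
\[
Z\cap(R_e\otimes E_{i+1})=D(R_{e-1}\otimes E_i).
\]
Since $D$ is injective on $R_{e-1}$, this proves (i) for $e-1$. For $i=2k$, the part of $\mathfrak nT^e$ in question is the sum of $R_e\otimes E_{2k+1}$ and $(\text{row }2k)\otimes E_1$. The displayed equation shows that no minimal generator of $Z$ lies in the first summand. This proves (ii).

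Apply the claim to $T'$ and dualize. We find that, for $e\geq k+1$, the only generators of $T^e$ in rows $i>0$ are those of $R_{2k-e}^\ast$, in row $2k$. We also find that row $0$ of $T^e$, multiplied by linear forms, spans row $0$ of $T^{e+1}$.

Let $\mathcal F$ be given by Theorem \ref{bgg}. For $e>2k$, the module $T^e$ has no generators in rows $i>0$. So the cohomology sheaves of $\mathcal F$ vanish in positive degrees. By Lemma \ref{exact}, multiplication by any non-zero vector of $L$ is exact on $P$, over any extension of $\K$. Hence, by Theorem \ref{bgg} (b), the support of $\mathcal F$ misses the linear subspace $\mathbb P(L)$ of codimension $2k+1$. So this support has dimension at most $2k$. These two facts give $H^i(\mathcal F(j))=0$ for $i>2k$ and all $j$. Thus $T$ has no generators in rows $i>2k$. The same is true of $T'$, so $T$ has none in rows $i<0$. Therefore $\mathcal F$ is a sheaf. Outside rows $0$ and $2k$, the only generators of $T$ are those of $H$.

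The module $\Gamma=\bigoplus_jH^0(\mathcal F(j))$ is row $0$ of $T$. It agrees with $R$ in degrees at most $k+1$, and has no minimal generator of higher degree. So $\Gamma=S/I$, where $I$ is $\Z^n$-graded, that is, a monomial ideal. With $\mathfrak m=(x_1,\ldots,x_n)$, we have $H^0_{\mathfrak m}(\Gamma)=H^1_{\mathfrak m}(\Gamma)=0$, and $H^{i+1}_{\mathfrak m}(\Gamma)$ is row $i$ of $T$ for $i\geq1$. So $\Gamma$ has Krull dimension $2k+1$. Its canonical module, the graded dual of row $2k$, is row $0$ of $T'$. This is again of the form $S/I'$, with generator in $\Z^n$-degree zero. As $I$ annihilates it, $I\subseteq I'$. By symmetry $I=I'$. Thus $\Gamma$ is isomorphic to its canonical module as a $\Z^n$-graded module. In particular, $\Gamma$ is unmixed.

Let $(x_v:v\notin\alpha)$ be an associated prime of $I$. Inverting $x^\alpha$ turns $\Gamma$ into $J[x_v^{\pm1}:v\in\alpha]$, where $J$ is a finite dimensional monomial quotient of $\F[x_v:v\notin\alpha]$. It turns the canonical module into $J^\ast[x_v^{\pm1}:v\in\alpha]$. In the coordinates outside $\alpha$, the degrees of $J$ are non-negative and those of $J^\ast$ are non-positive. Hence $J=\F$. So $I$ is radical, and $\Gamma=\F[M]$ for a complex $M$ of dimension $2k$ with $\Skel_k(M)=X$.

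By Hochster's formula \cite{St}, for a face $\alpha$ of $M$, the group $\tilde H^{i-\#\alpha}$ of its link is the component of $H^{i+1}_{\mathfrak m}(\Gamma)$ of degree $-\deg x^\alpha$. For $i=2k$, this component is dual to $\F x^\alpha$, so it has dimension one. For $i<2k$ it is zero, except that it is $H$ when $i=k$ and $\alpha=\emptyset$. Thus $M$ is a $(k-1)$-acyclic homology $2k$-manifold with $\beta_k(M)=\beta$.

For $h\in H$ we have $0=d^2h=\sum_\alpha(h\cdot\psi(\partial\alpha))x^\alpha e_\alpha$, where $\alpha$ runs over the $(k+1)$-faces of $M$. So $\psi$ induces a map $H_k(M)\to H$. If $h$ is orthogonal to its image, then $h\cdot\psi$ is the coboundary of a $(k-1)$-cochain $s$ of $X$. Then $h+\sum_\rho s(\rho)x^\rho e_\rho$ is a cycle of $T^k$. By exactness and minimality it lies in $\mathfrak nT^k$, so $h=0$. Hence the map is onto, and so it is an isomorphism. \epf

The converse rests on known results. It is the only place where we use the Lefschetz theorem for face rings.

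\begin{Lemma}\label{conv}
Let $M$ be a $(k-1)$-acyclic homology $2k$-manifold and $X=\Skel_k(M)$. Let $\psi_0:C_k(X)\to H_k(M)$ be any linear map which sends each cycle to its homology class. Then $(X,\psi_0)$ is extremal, where $H_k(M)$ carries the intersection form.
\end{Lemma}

\pf The rings $\F[X]$ and $\F[M]$ agree in degrees at most $k+1$. By Schenzel's theorem \cite{Sch}, for $i\leq2k+1$ the kernel of $\theta_i$ on $\F[M]/(\theta_1,\ldots,\theta_{i-1})$ has dimension $\binom{i-1}{j}\tilde\beta_{j-1}(M)$ in degree $j$. This is zero for $j\leq k$. By Novik and Swartz \cite{NS}, the Gorenstein quotient $\bar A$ of $\F[M]/(\theta_1,\ldots,\theta_{2k+1})$ satisfies $\bar A_j=A_j$ for $j\leq k$, and
\[
\dim\bar A_k=\dim\bar A_{k+1}=\dim A_{k+1}-\binom{2k+1}{k+1}\beta_k(M).
\]
By the Lefschetz theorem in characteristic two \cite{APP,KX}, the map $\theta_{2k+2}:\bar A_j\to\bar A_{j+1}$ is injective for $j\leq k$. So $X$ is rigid and $g(X)=\binom{2k+1}{k+1}\beta_k(M)$.

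It remains to verify (\ref{virt}). Let $\Z_2$ act on $M\times M$ by interchanging the factors. Let $\Delta$ be the diagonal, and let $w$ generate $H^1(\Z_2)$. By duality, $H^j(M\times M,\,M\times M\setminus\Delta)$ is zero for $j<2k$ and is $\F$ for $j=2k$. So its generator lifts to equivariant cohomology. Let $t\in H^{2k}_{\Z_2}(M\times M)$ be the image of this lift. Then $t$ vanishes off $\Delta$, and its underlying ordinary class is dual to $\Delta$. Its restriction to a point of $\Delta$ is $w^{2k}$. To see this, take the point in the interior of a facet, where $t$ gives the Euler class of $2k$ copies of the sign representation.

The cohomology of $X$ is concentrated in degrees $0$ and $k$. Hence a class in $H^{2k}_{\Z_2}(X\times X)$ is determined by its underlying ordinary class and its restriction to a point of the diagonal. It follows that $t=w^{2k}+t'$ on $X\times X$, where $t'$ is represented by the symmetric cellular cochain $\psi_0(\sigma)\cdot\psi_0(\tau)$. On the subcomplex formed by products of disjoint faces, $t$ vanishes and $w^{2k}$ is the van Kampen obstruction. So $t'$ equals that obstruction there, which is (\ref{virt}). \epf

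Next we describe $M$ explicitly and identify its intersection form. The first assertion below is proved by the argument of Dancis \cite{Da}.

\begin{Lemma}\label{form}
The complex $M$ in Lemma \ref{main} is unique. Let $k\leq j\leq 2k-1$, and let $\alpha$ be a set of $j+2$ vertices whose proper subsets are faces of $M$. Then $\alpha\in M$ if and only if $\tilde H^{2k-j-1}(X[V\setminus\alpha])=0$ and, in case $j=k$, also $\psi(\partial\alpha)=0$. Moreover, the isomorphism $H_k(M)\to H$ is an isometry.
\end{Lemma}

\pf We have $\alpha\in M$ if and only if $H_j(M[\alpha])=0$. Duality identifies this group with $H^{2k-j}(M,M[V\setminus\alpha])$. Since $\tilde H^{2k-j-1}(M)=0$, we get the exact sequence
\[
0\longrightarrow\tilde H^{2k-j-1}(M[V\setminus\alpha])\longrightarrow H_j(M[\alpha])\longrightarrow H_j(M).
\]
The first group depends only on $X$, and the last is zero for $j>k$. This proves the description of the faces, and hence uniqueness.

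Now apply the construction of Lemma \ref{main} to the extremal pair $(X,\psi_0)$ of Lemma \ref{conv}. It gives a complex $T_0$ with differential $d_0$. Since $\psi$ and $\psi_0$ vanish on the same cycles, the description just proved shows that $T_0$ yields the same $M$. So $T$ and $T_0$ both equal $(\F[M]\otimes E,D)$ in positions $e>2k$. By uniqueness of minimal resolutions, there is a $\Z^n$-graded isomorphism $u:T\to T_0$.

The $\Z^n$-graded components of $R_j$ and $R_j^\ast$ have at most two elements. So, modulo $\mathfrak n$, the map $u$ is the identity on these spaces. On $H$ it induces an isomorphism $u_0:H\to H_k(M)$. For degree reasons, the $H_k(M)$-component of $u((x^\rho)^\ast)$ has the form $s(\rho)e_\rho$, and $u(h)=u_0(h)+\sum_\rho s_h(\rho)x^\rho e_\rho$, for suitable cochains $s$ and $s_h$. Evaluating $ud=d_0u$ on $(x^\sigma)^\ast$ and on $h$, we obtain
\[
u_0\psi(\sigma)+s(\partial\sigma)=\psi_0(\sigma),\qquad h\cdot\psi(\sigma)=u_0(h)\cdot\psi_0(\sigma)+s_h(\partial\sigma).
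\]
Hence every $k$-cycle $z$ satisfies $u_0\psi(z)=[z]$ and $h\cdot\psi(z)=u_0(h)\cdot[z]$. So $u_0$ is the inverse of the map induced by $\psi$, and is an isometry. \epf

Lemmas \ref{main}, \ref{conv} and \ref{form} together give our first main result.

\begin{Theorem}\label{char}
For a complex $X$ of dimension at most $k$, and a non-degenerate symmetric bilinear space $H$ of dimension $\beta$ over $\F$, the following are equivalent.
\begin{enumerate}
\item[\rm(a)] $X$ is the $k$-skeleton of a $(k-1)$-acyclic homology $2k$-manifold whose intersection form is isometric to $H$.
\item[\rm(b)] $X$ is rigid, $g(X)=\binom{2k+1}{k+1}\beta$, and $X$ has a virtual embedding in $H$.
\end{enumerate}
In particular, $X$ is the $k$-skeleton of a homology $2k$-sphere if and only if $X$ is rigid and its mod $2$ van Kampen obstruction vanishes.
\end{Theorem}

In the last statement, the condition $g(X)=0$ is supplied by Corollary \ref{bij}. The next theorem has no algebraic hypothesis, because rigidity follows from the number of faces. Its new content is the case of equality.

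\begin{Theorem}\label{euler}
Let $X$ be a complex of dimension at most $k$ with $n\geq2k+2$ vertices. Suppose $X$ almost embeds in a $(k-1)$-connected closed PL $2k$-manifold $N$, and put $H=H_k(N)$. More generally, suppose $X$ has a virtual embedding in $H$. Then
\[
f_k(X)\leq\binom{n}{k+1}-\binom{n-k-2}{k+1}+\binom{2k+1}{k+1}\dim H .
\]
Equality holds if and only if $X$ is the $k$-skeleton of a $k$-neighbourly, $(k-1)$-acyclic homology $2k$-manifold whose intersection form is isometric to $H$.
\end{Theorem}

\pf By Theorem \ref{pt}, there is a virtual embedding $\psi$ in either case. Let $X'$ be obtained from $X$ by adding all sets of at most $k$ vertices. Then $\psi$ is also a virtual embedding of $X'$. Let $\mu=\binom{n}{k+1}-f_k(X)$. In degrees at most $k+1$, the ring $\F[X']$ is $S$ modulo $\mu$ monomials of degree $k+1$. The ring $S/(\theta_1,\ldots,\theta_{2k+2})$ has dimension $\binom{n-k-2}{k+1}$ in degree $k+1$. So Corollary \ref{bij} gives
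\[
\binom{n-k-2}{k+1}-\mu\ \leq\ g(X')\ \leq\ \binom{2k+1}{k+1}\dim H,
\]
which is the asserted inequality.

The first of these two inequalities is an equality exactly when the $\mu$ monomials are independent modulo $\theta_1,\ldots,\theta_{2k+2}$. As the $\theta_i$ form a regular sequence on $S$, this happens exactly when $X'$ is rigid. So equality holds in the theorem if and only if $(X',\psi)$ is extremal. In that case Theorem \ref{char} gives $X'=\Skel_k(M)$, with $M$ as required. Since $M$ is pure, each face of $X'$ lies in a $k$-face, and so $X'=X$. Conversely, if $X$ is the $k$-skeleton of such a manifold, then $X=X'$ and Theorem \ref{char} shows that $(X,\psi)$ is extremal. \epf

For complete complexes we get a tightness criterion in which the manifold is part of the conclusion.

\begin{Theorem}\label{tight}
Let $X$ be the complete $k$-complex on $n\geq 2k+2$ vertices, and let
\[
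\binom{n-k-2}{k+1}=\binom{2k+1}{k+1}\dim H .
\]
If $\psi$ is a virtual embedding of $X$ in $H$, then
\[
M=\{\alpha\subseteq V:\ \#\alpha\leq2k+1,\ \ \psi(\partial\gamma)=0\text{ for all }\gamma\subseteq\alpha\text{ with }\#\gamma=k+2\}
\]
is a tight, $(k+1)$-neighbourly homology $2k$-manifold whose intersection form is isometric to $H$. Every $(k+1)$-neighbourly homology $2k$-manifold arises in this way.

In particular, if $X$ almost embeds in a closed PL $2k$-manifold $N$ with equality in K\"uhnel's inequality, then there is a tight homology $2k$-manifold on these $n$ vertices with the mod $2$ intersection form of $N$.
\end{Theorem}

\pf Here $\F[X]$ agrees with $S$ in degrees at most $k+1$. So $X$ is rigid, $g(X)=\binom{n-k-2}{k+1}$, and $(X,\psi)$ is extremal. Every non-empty induced subcomplex of $X$ is $(k-1)$-acyclic. Hence, by Lemma \ref{form}, the homology manifold given by Lemma \ref{main} is the displayed complex, and has the stated form. It is $(k+1)$-neighbourly and $\F$-orientable, so it is tight by K\"uhnel's criterion \cite[Theorem 12]{B}. The converse follows from Lemmas \ref{conv} and \ref{form}. The last statement follows from Theorem \ref{pt}, since $X$ is $(k-1)$-connected. \epf

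Thus any obstruction to the existence of tight homology manifolds is also an obstruction to embeddings. Pat\'ak and Tancer \cite{PT} showed that, when $\beta_k(N)=1$, a complete $k$-complex almost embedded in $N$ has at most $3k+3$ vertices. There are such manifolds for every $k$, for instance $\mathbb{RP}^{2k}$. We can now decide when the bound is attained.

\begin{Corollary}
The complete $k$-complex on $3k+3$ vertices embeds, or almost embeds, in some closed PL $2k$-manifold $N$ with $\beta_k(N)=1$ if and only if $k\in\{1,2,4,8\}$.
\end{Corollary}

\pf Such an almost embedding gives equality in K\"uhnel's inequality. The complex $M$ of Theorem \ref{tight} then has cohomology ring $\F[y]/(y^3)$ with $\deg y=k$. By Adams' theorem on the Hopf invariant \cite{Ad}, $k\in\{1,2,4,8\}$. For these four values there are $(k+1)$-neighbourly combinatorial $2k$-manifolds with $3k+3$ vertices and $\beta_k=1$. They are the $6$-vertex $\mathbb{RP}^2$, the $9$-vertex $\mathbb{CP}^2$ (see \cite{K95}), and the manifolds of Brehm and K\"uhnel \cite{BK} and Gaifullin \cite{Ga}. \epf

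The results have content even for $k=1$. A drawing of a graph on a surface is \emph{independently even} if any two disjoint edges cross an even number of times. As noted in \cite{PT}, such a drawing also yields a virtual embedding. Fulek and Kyn\v cl \cite{FK} found a graph which has such a drawing on the orientable surface of genus four but does not embed in it. This cannot happen when Euler's bound is attained.

\begin{Corollary}
If a simple graph with $n\geq4$ vertices and $3n-3\chi(N)$ edges has an independently even drawing on a closed connected surface $N$, then it is the graph of a triangulation of $N$.
\end{Corollary}

\pf Since $\beta_1(N)=2-\chi(N)$, equality holds in Theorem \ref{euler}. A connected homology $2$-manifold is a closed surface, and a closed surface is determined by its mod $2$ intersection form. \epf

We have not constructed any new tight triangulation. By the Ringel--Youngs theorem, the following statement holds for $k=1$. As far as we know, it is open for every $k\geq2$.

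\medskip
\noindent{\bf Conjecture:} For each $k$, there are infinitely many $(k+1)$-neighbourly homology $2k$-manifolds.
\medskip

Theorem \ref{tight} reduces this to finding solutions of the quadratic system (\ref{virt}) over $\F$ with the prescribed value of $\dim H$. No condition on links needs to be checked. The theorem also bears on a question raised in \cite{B}, whether some tight homology manifold fails to be a manifold. We do not know whether the complex $M$ in Theorem \ref{tight} can be such an example.

\vskip 1em
\noindent{\bf Examples:}
\begin{enumerate}
\item[(a)] Take $k=2$ and $N=S^4$. A $2$-complex with $n\geq6$ vertices which embeds in $S^4$ has at most $2n^2-12n+20$ triangles. The $2$-skeleton of the cyclic $5$-polytope attains this bound. By Theorem \ref{euler}, every complex which attains it is the $2$-skeleton of a $2$-neighbourly homology $4$-sphere. By Lemma \ref{form}, that sphere is unique and can be read off from the complex.
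\item[(b)] K\"uhnel's inequality allows the complete $2$-complex on $10$ vertices in a closed PL $4$-manifold with $\beta_2=2$, with equality. There is no such almost embedding. Otherwise Theorem \ref{tight} would give a $3$-neighbourly homology $4$-manifold on $10$ vertices. Its vertex links would be $2$-neighbourly $3$-manifolds on $9$ vertices with the homology of a sphere, and hence spheres \cite{AS}. This contradicts a theorem of K\"uhnel and Lassmann \cite{KL}.
\item[(c)] K\"uhnel's inequality allows the complete $3$-complex on $12$ vertices in $\mathbb{RP}^6$, and the complete $6$-complex on $21$ vertices in $\mathbb{CP}^6$. By the first corollary to Theorem \ref{tight}, neither almost embedding exists.
\end{enumerate}

\end{document}
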